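# Blow-off of frozen fronts in cellular flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the range of opposing winds over which a vortex flow freezes a reaction front of small but finite thickness. For the bistable advection-reaction-diffusion equation, we prove that a chain of alternating vortices freezes fronts on an interval of winds, however strong the vortices are. The upper end of the interval lies below the sum of the vortex speed and the front speed. The gap grows first as the square root of the vortex speed, with an explicit coefficient, and then linearly. For general steady channel flows, ordered or disordered, we prove a blow-off law that is exact to first order in the front thickness. Freezing is also shown to survive time-dependent and three-dimensional perturbations of the chain.

---

Flames, autocatalytic waves and invading populations all advance as fronts, and in each case it matters whether the front can hold its position against a current. In a uniform current this happens at only one speed, the speed $v_0$ of the front in still fluid. Schwartz and Solomon [1] discovered that vortices turn this single speed into a broad plateau. In a vortex chain of maximum speed $U$, their fronts froze once the wind $W$ reached $v_0$. The fronts were blown back at a wind below $U+v_0$, and the shortfall depended nonlinearly on $U$. Disordered flows also froze fronts. No law for the upper end of the plateau was given.

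In this Letter, we derive such a law from the advection-reaction-diffusion (ARD) equation with bistable kinetics, a standard model for the leading edge of an excitable pulse. To first order in the front thickness, a steady two-dimensional channel flow $\mathbf u$ loses its hold on the front when

$$
\min_{\mathbf r}\left[\,|\mathbf u|+D\sqrt{(\partial_\perp^2|\mathbf u|)_+/v_0}\,\right]=v_0 . \tag{1}
$$

Here $D$ is the diffusivity, $\partial_\perp$ is the derivative across the local flow direction, and $(\cdot)_+$ is the positive part. The kinetics enter only through $v_0$. For the vortex chain we also obtain bounds of matching order that hold for arbitrarily large $U$.

The existing theory of frozen fronts treats the front as a curve moving at speed $v_0$ relative to the fluid. Mahoney *et al.* [2] showed that such frozen fronts are built from burning invariant manifolds, and this description has been applied to extended flows [3]. The front is held by slow zones where $|\mathbf u|<v_0$; pinning at slow regions is also seen in porous media [4]. In the standard vortex chain, slow zones survive exactly up to $W=U+v_0$. The curve description can fail for the ARD equation: Tzella and Vanneste [5] found that Fisher-KPP fronts advance against winds that stop the curve. For bistable kinetics, the usual sharp-front limit theorems [6] concern bounded time intervals, whereas freezing is a statement about all times. In parallel shear flows, which have no plateau, a square-root correction like that in Eq. (1) arises in the analysis of a curvature-dependent front model by Lyu, Xin and Yu [7], and the strong-flow limit of bistable fronts has been studied recently [8]. To our knowledge, neither the plateau nor its finite-thickness endpoint has been established for the ARD equation in a vortex flow.

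We work in the frame of the vortices, in a channel of width $d$. Lengths are scaled by $d/\pi$ and velocities by $v_0$. The reacted fraction $\theta$ obeys

$$
\theta_t+\mathbf u\cdot\nabla\theta=\delta\nabla^2\theta+f(\theta)/\delta,\qquad \delta=\frac{\pi D}{v_0d}, \tag{2}
$$

for $0<y<\pi$, with $\theta_y=0$ on the walls. The flow is incompressible and tangent to the walls. The $C^2$ function $f$ vanishes at $0$, at $1$ and at exactly one point between them, with $f'(0)<0$, $f'(1)<0$ and $\int_0^1f>0$. In these units the planar front solves $q''+q'+f(q)=0$. It decreases strictly from $1$ to $0$, has exponential tails, and satisfies $|q''|\le C|q'|$ [9].

Initially $0\le\theta\le1$, with $\theta=1$ for $x\le0$ and $\theta=0$ for $x\ge1$. The leading edge is

$$
X(t)=\sup\{x:\ \theta(x,y,t)\ge\tfrac12\ \text{for some } y\}.
$$

The front *advances* if $X$ is unbounded above. It is *frozen* if $X$ is bounded for all time, and *blown back* if $X\to-\infty$ at least linearly in $t$.

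With $\mu=U/v_0$ and $\epsilon=W/v_0$, the vortex chain is

$$
\mathbf u=(\psi_y,-\psi_x),\qquad \psi=\mu\cos x\sin y-\epsilon y . \tag{3}
$$

We set

$$
\Delta=\mu+1-\epsilon,\qquad \sigma=\delta\sqrt\mu,\qquad \kappa=\sqrt{\mu\delta}.
$$

**Theorem 1.** *There are constants $\delta_0,c,C>0$, depending only on $f$, such that the following hold in the chain for all $\delta\le\delta_0$, $\mu\ge1$ and $\epsilon\ge0$.*

*(a) The front advances if $\epsilon<1-C\kappa$.*

*(b) It is frozen if $\epsilon\ge1+C(\kappa+\kappa^2)$ and $\Delta\ge C(\sigma+\sigma^2)$.*

*(c) It is blown back if $\Delta\le c(\sigma+\sigma^2)$.*

*(d) For each $\eta>0$ there is $\sigma_\eta>0$ such that, for $\sigma\le\sigma_\eta$, the conditions on $\Delta$ in (b) and (c) may be replaced by $\Delta\ge(1+\eta)\sigma$ and $\Delta\le(1-\eta)\sigma$, respectively.*

The plateau therefore has width $\mu[1+O(\sqrt\delta)]$, uniformly in $\mu$. Its upper edge is

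$$
\epsilon_+=\mu+1-\delta\sqrt\mu\,[1+o(1)]\qquad(\mu\delta^2\to0), \tag{4}
$$

and the gap $\mu+1-\epsilon_+$ is of order $\mu\delta^2$ once $\mu\gtrsim\delta^{-2}$.

Most of the proofs use the comparison principle, with barriers of the type introduced in Refs. [6,9]. For a function $S(\mathbf r,t)$ that is negative on the reacted side, define

$$
R=S_t+\mathbf u\cdot\nabla S+1-\delta\nabla^2S .
$$

**Lemma 1.** *There is a constant $K$ such that, for small $a>0$ and $L=K\ln(1/a)$, there are nonincreasing functions $Q_-<1$ and $Q_+>0$ with the following properties. For $z\le-L$ they are constant, with $Q_->\frac12$ and $Q_+>1$. For $z\ge L$ they are constant, with $Q_-<0$ and $Q_+<\frac12$. Suppose that $\big||\nabla S|^2-1\big|\le a$ in the layer $|S|\le L\delta$. Then $Q_-(S/\delta)$ is a subsolution of Eq. (2) if $R\ge Ka$ in the layer, and $Q_+(S/\delta)$ is a supersolution if $R\le-Ka$ there.*

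*Proof.* Let $\tilde q=q\circ\zeta$, where $\zeta$ is nondecreasing, equals $z$ for $|z|\le L-1$, is constant on each side for $|z|\ge L$, and has bounded derivatives. For $K$ large, the exponential tails give $\tilde q''+\tilde q'+f(\tilde q)=O(a^2)$ and $|\tilde q''|\le C|\tilde q'|+O(a^2)$. Put $Q_\pm=\tilde q\pm a$. Since $f'<0$ near $0$ and $1$, and $|\tilde q'|$ is bounded below when $\tilde q$ is away from these values,

$$
\pm[f(Q_\pm)-f(\tilde q)]\le-ca+Ca|\tilde q'| .
$$

For $\theta=Q(S/\delta)$,

$$
\delta(\theta_t+\mathbf u\cdot\nabla\theta-\delta\nabla^2\theta)-f(\theta)
=Q'R-(|\nabla S|^2-1)Q''-[Q''+Q'+f(Q)] .
$$

This is at least $(K-C)a|\tilde q'|+ca-O(a^2)>0$ for $Q_+$, and at most the negative of that quantity for $Q_-$. ∎

On the walls, the outward derivative of $S$ must be nonnegative for a subsolution and nonpositive for a supersolution. We call a steady subsolution an *anchor* if it exceeds $\frac12$ somewhere and is positive only in a bounded part of $x<0$. An anchor bounds $X$ below for all time.

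The lower edge of the plateau is governed by *swimmers*, which are paths in the channel with $|\dot{\mathbf Z}-\mathbf u(\mathbf Z)|\le s$. Let $s_*$ be the infimum of the speeds $s$ at which swimmers released from a half-channel $x\le x_0$ reach arbitrarily large $x$. For the flows considered here, $s_*$ does not depend on $x_0$.

**Lemma 2.** *Let $\gamma\ge1$ be a Lipschitz constant of $\mathbf u$, and let $\kappa=\sqrt{\gamma\delta}$ be small. If $s_*<1-(K+4)\kappa$, the front advances. If $s_*>1+(K+4)\kappa$, then $X$ is bounded above.*

*Proof.* Take $a=\kappa$ and $h=\sqrt{\delta/\gamma}$, so that $L\delta\le h/2$ and $\gamma h=\delta/h=\kappa$. For a swimmer starting in $x\le-1$, put $S=|\mathbf r-\mathbf Z(t)|-h$. In the layer,

$$
R\ge1-s-\tfrac32\gamma h-2\delta/h\ge1-s-4\kappa ,
$$

and the wall condition holds. Thus $\theta>\frac12$ along every such swimmer with $s\le1-(K+4)\kappa$.

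For the second claim, take $s=1+(K+4)\kappa$. Let $F$ be the closure of the set of points that swimmers cannot reach from $x\le2$. It contains all points with large $x$. Given $\mathbf r\notin F$, let $\mathbf z$ be a nearest point of $F$, and let $\mathbf e$ be the unit vector from $\mathbf z$ to $\mathbf r$.

Trajectories of $-\mathbf u+s\mathbf e$ starting near $\mathbf z$ remain in the channel for a short time. They are reversed swimmers, so they preserve unreachability. The trajectory from $\mathbf z$ thus stays in $F$ and cannot approach $\mathbf r$, which gives $\mathbf u(\mathbf z)\cdot\mathbf e\ge s$. If $\mathbf r$ is in the layer, the function $S=h-|\,\cdot-\mathbf z|$ therefore has $R\le1-s+4\kappa=-Ka$ at $\mathbf r$. It also satisfies the wall condition.

Hence $Q_+([h-\operatorname{dist}(\cdot,F)]/\delta)$ is touched from above at every point by a smooth function obeying the supersolution inequalities there. This suffices for comparison, and $\theta<\frac12$ on $F$ for all time. ∎

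Any flow with net flux $-\pi\epsilon$ has $s_*\le\epsilon$, by an area argument of the kind used in Ref. [10]. The field $\mathbf u+s\hat{\mathbf x}$ preserves area and carries a net area $\pi(s-\epsilon)t$ across $x=x_0$ in time $t$. For $s>\epsilon$, one of its trajectories from $x\le x_0$ must therefore reach $x_0+(s-\epsilon)t$. In the chain, a swimmer with $s<\epsilon$ cannot cross a line $\cos x=0$ to the right [1,5]. So $s_*=\epsilon$, and we may take $\gamma=\mu$.

Lemma 2 now proves Theorem 1(a). It also gives the upper bound on $X$ in (b) when $\kappa$ is small. For other $\kappa$, fix $a$ and take $S=x-3\pi/2$. Then $R\le1-\epsilon+L\kappa^2\le-Ka$ under the hypothesis of (b).

The upper edge is more delicate. The discs of Lemma 2 have an error of order $\sqrt\delta$, which would hide the correction in Eq. (1), so we replace them by a thin lens. Where $|\mathbf u|\ge\frac12$, let $\boldsymbol\tau$ be the unit vector obtained by rotating $\mathbf u/|\mathbf u|$ through a right angle, and put

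$$
B=\boldsymbol\tau\cdot(\operatorname{Hess}|\mathbf u|)\boldsymbol\tau,\qquad \lambda=\sqrt{B_+}.
$$

Put $\lambda=0$ elsewhere. We call the walls *mirrors* if the flow extends smoothly across them by reflection, as Eq. (3) does. In that case $\theta$ extends to a solution in the plane, and an anchor may straddle a wall.

**Lemma 3.** *Fix $M\ge1$ and $\eta>0$, and let $\delta$ be small depending on them. Suppose that $\mathbf u$ and its first three derivatives are bounded by $M$ on a disc of fluid of radius $1/M$, centered at $\mathbf r_0$ and lying in $x<0$. An anchor exists if, at $\mathbf r_0$, either $|\mathbf u|<\frac12$ or*

$$
\big|\nabla|\mathbf u|\big|\le M\delta\quad\text{and}\quad|\mathbf u|+\delta\lambda\le1-3\eta\delta .
$$

*Proof.* Take $a=\delta^2$. In the first case, $S=|\mathbf r-\mathbf r_0|-\sqrt\delta$ has $R\ge\frac12-o(1)$.

In the second case, choose coordinates with $\mathbf r_0=0$ and $\mathbf u(0)=(-m,0)$, $m\ge\frac12$. At the origin $\nabla u_1=O(\delta)$, so incompressibility gives $\partial_yu_2=O(\delta)$. Also $-\partial_y^2u_1=B-(\partial_yu_2)^2/m\le\lambda^2$.

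Set $\ell=\lambda+\eta$ and $\beta=(1-\lambda^2/\ell^2)/8$. Consider the curve whose curvature, at the point with outward normal $(\cos\phi,\sin\phi)$, is

$$
k(\phi)=\ell+\frac\beta\delta\sin^2\phi .
$$

Since $k$ is positive and $\pi$-periodic, the curve closes and bounds a convex lens. Place the point $\phi=0$ at the origin. Then

$$
x(\phi)=-\int_0^\phi\frac{\sin\phi'\,d\phi'}{k(\phi')},\qquad
y(\phi)=\int_0^{\sin\phi}\frac{dv}{\ell+\beta v^2/\delta}.
$$

Let $S$ be the distance to the lens minus $2L\delta$. The layer lies outside the lens, so $\nabla S=(\cos\phi,\sin\phi)$ and $\nabla^2S\le k(\phi)$ there. The two integrals show that, in the layer,

$$
|x|=O(\delta|\ln\delta|),\qquad|y|=O(\sqrt\delta),\qquad|y|\le[\ell^{-1}+o(1)]\,|\sin\phi| .
$$

Taylor's theorem now gives

$$
0<-u_1\le1-\delta(\lambda+3\eta)+\tfrac12\lambda^2y^2+o(\delta),\qquad u_2=O(\delta|\ln\delta|).
$$

Using $\cos\phi\le1-\frac12\sin^2\phi$ and $|u_2\sin\phi|\le\beta\sin^2\phi+o(\delta)$, we obtain

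$$
R\ge2\eta\delta+\left[\frac12-\frac{\lambda^2}{2\ell^2}-2\beta-o(1)\right]\sin^2\phi-o(\delta).
$$

The bracket equals $2\beta-o(1)$, so $R\ge\eta\delta\ge Ka$. ∎

To apply this to the chain, magnify lengths and time by $\sqrt\mu$ about the point $(-2\pi,0)$. Equation (2) keeps its form, with $\delta$ replaced by $\sigma$. For $0\le\Delta<\frac32$, the magnified flow has $C^3$ bounds on the unit disc that are independent of $\mu$. At the center $|\mathbf u|=|1-\Delta|$, and for $\Delta\le\frac12$ we have $\nabla|\mathbf u|=0$ and $\lambda=1$ there. For small $\sigma$, Lemma 3 thus provides an anchor whenever $(1+3\eta)\sigma\le\Delta<\frac32$.

For larger $\Delta$ we anchor the front in a vortex core, using a function of $\psi$ as Fannjiang, Kiselev and Ryzhik did for flame quenching [11]. If $0\le\epsilon<\mu$, then $\psi$ has a maximum $\psi_0$ at $\mathbf r_0=(-2\pi,y_0)$, where $\cos y_0=\epsilon/\mu$. Its Hessian there is $-\mu\rho$ times the identity, with $\rho=\sin y_0$, and its third derivatives are $O(\mu)$. Fix $a$ with $Ka\le\frac12$, put $N=2L+8$, and set

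$$
S=\sqrt{2(\psi_0-\psi)/(\mu\rho)}-N\delta\qquad\text{for }|\mathbf r-\mathbf r_0|\le2N\delta ,
$$

with $S>L\delta$ outside this disc.

In the variable $\mathbf z=(\mathbf r-\mathbf r_0)/\delta$, we have $S/\delta=|\mathbf z|-N+O(\delta/\rho)$ in $C^2$ on the layer. Moreover $\mathbf u\cdot\nabla S=0$ exactly, however large $\mu$ is. If $\rho/\delta$ exceeds a constant, the disc lies in the channel, $\big||\nabla S|^2-1\big|\le a$, and $R\ge\frac12$. Since $\rho^2\ge(\mu-\epsilon)/\mu$, an anchor exists whenever $\Delta\ge1+C\sigma^2$.

For small $\sigma$ the ranges covered by the two anchors overlap. For $\sigma$ bounded below, the second anchor suffices. This proves Theorem 1(b) and the corresponding half of (d). In these cases the solution starting from the positive part of the anchor increases to an exactly steady state between the barriers.

Blow-back requires a supersolution that spans the channel and moves downwind. Fix $0<\eta<\frac13$, and put $\sigma'=\min(\sigma,\sigma_\eta)$ and $\mu'=(\sigma'/\delta)^2$, with $\sigma_\eta$ small. For $\delta\le\sigma_\eta$ we have $1\le\mu'\le\mu$. Let $\chi$ be a smooth function with

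$$
\chi(w)=w\ \ (w\le w_0/4),\qquad\chi(w)=0\ \ (w\ge w_0),\qquad|\chi'|\le1 . \tag{5}
$$

Take $w_0=\eta^2/32$, $w=\frac12\mu'\sin^2y$, and $H(y)=(1-\eta)\chi(w)/\sqrt{\mu'}$. Then $H'^2\le2(1-\eta)^2w$, $|H'|\le\eta/4$, and $H''=O(\sqrt{\mu'})$.

Let $S$ be the signed distance to the curve $x+H(y)+\eta\sigma't=0$, and take $a=\sigma'^2$. Since $L\sigma'$ is small, $S$ is smooth in the layer. It is also even across the walls. Below, $H'$ and $w_*$ denote the values of $H'$ and $w$ at the nearest point of the curve.

The inequalities $|\sin x\sin y|\le1-\cos x\cos y$ and $1-\cos x\cos y\ge\frac12\sin^2y$ give

$$
u_1+u_2H'\le\Delta-1-(1-\eta/4)\,w .
$$

Also $|\sqrt w-\sqrt{w_*}|\le L\sigma'$, so $w\ge(1-\eta/4)w_*-o(\sigma')$. It follows that

$$
R\sqrt{1+H'^2}\le\eta\sigma'+\Delta-\tfrac12\eta w_*-\delta\sqrt{1+H'^2}\,\nabla^2S+o(\sigma').
$$

If $w_*\le\sqrt{\sigma'}$, the curvature term is $-(1-\eta)\sigma'+o(\sigma')$. Otherwise it is $O(\sigma')$, and the term $-\frac12\eta w_*$ dominates. In both cases $R\le-\eta\sigma'/2\le-Ka$ provided that

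$$
\Delta\le(1-3\eta)\min(\sigma,\sigma_\eta).
$$

The front is then blown back. After renaming $\eta$, this completes (d). With $\eta$ fixed, it also proves (c) on any bounded range of $\sigma$.

For large $\sigma$ we use an energy estimate. Let $K_0=\sup_{0<\theta\le1}f(\theta)/\theta$ and $g=e^{px}\theta$, with $p>0$. Incompressibility gives

$$
\frac12\frac d{dt}\int g^2\le\int\left[-\delta g_y^2+(pu_1+\delta p^2+K_0/\delta)\,g^2\right].
$$

Expanding $\int(g_y+\omega g\sin y\cos y)^2\ge0$ and integrating by parts yields

$$
\int\left[g_y^2+(\omega^2+2\omega)\,g^2\sin^2y\right]\ge\omega\int g^2 .
$$

Choose $\omega=(K_0+3)/\delta^2$ and $p=2\delta(\omega^2+2\omega)/\mu$. Since $u_1\le\mu-\epsilon-\frac12\mu\sin^2y$,

$$
\frac\delta2\frac d{dt}\int g^2\le\left[\delta p\,(\mu-\epsilon)+(\delta p)^2-3\right]\int g^2 .
$$

Here $\delta p\le C_1/\sigma^2$, with $C_1=6(K_0+3)^2$. If $\sigma^2\ge C_1$ and $\Delta\le\sigma^2/C_1$, the bracket is at most $-1$, so $\int g^2$ decays exponentially. For $t\ge1$ the function $\theta$ is uniformly Lipschitz in space, so $\int g^2$ is at least a constant times $e^{2pX(t)}$. The front is blown back, and Theorem 1 is proved. ∎

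We now turn to disordered flows. Let $\mathbf u$ be any steady incompressible channel flow that is bounded by $M\ge1$ together with its first five derivatives. It may be periodic in $x$ with any period, as in an unrolled annulus. It may also be a realization of a random field that is stationary in $x$, in which case the conclusions hold almost surely. In both cases $s_*$ and infima over $x\le x_0$ are independent of $x_0$, because a monotone periodic or stationary function is constant.

We assume either that the walls are mirrors or that $|\mathbf u|\ge1+1/M$ on them. The second option includes no-slip walls, which move at speed $\epsilon>1$ in the frame of the vortices. Define

$$
\Lambda=\inf_{\mathbf r}\,\big(|\mathbf u|+\delta\lambda\big).
$$

**Theorem 2.** *Given $M$ and $\eta>0$, there are $C$ and $\delta_0>0$ such that the following hold for every such flow and every $\delta\le\delta_0$.*

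*(a) The front advances if $s_*<1-C\sqrt\delta$.*

*(b) If $\Lambda\le1-\eta\delta$, then $X$ is bounded below. If also $s_*>1+C\sqrt\delta$, the front is frozen.*

*(c) If $\Lambda\ge1+\eta\delta$, the front is blown back.*

In dimensional form, $\Lambda=1$ is Eq. (1). No symmetry of the vortices and no nondegeneracy of the minima of $|\mathbf u|$ is assumed.

*Proof.* The statements about $s_*$ follow from Lemma 2. We prove the others with $6\eta$ in place of $\eta$. Where $|\mathbf u|\ge\frac12$, let $\ell$ be a fixed smooth function of $B$ with $\lambda+\eta\le\ell\le\lambda+2\eta$.

Suppose that $\Lambda\le1-6\eta\delta$. If $\inf|\mathbf u|<\frac12$, Lemma 3 applies directly. Otherwise put $J=|\mathbf u|+\delta\ell$, and choose $\mathbf r_1$ in $x<-3$ with $J(\mathbf r_1)\le\inf J+\delta^2$. A minimizer $\mathbf r_0$ of $J+\delta^2|\mathbf r-\mathbf r_1|^2$ lies within distance $1$ of $\mathbf r_1$ and satisfies $|\mathbf u|+\delta\lambda\le1-3\eta\delta$. It is therefore a fixed distance from any wall that is not a mirror. Hence $|\nabla J|\le2\delta^2$ and $\nabla|\mathbf u|=O(\delta)$ at $\mathbf r_0$. Lemma 3, with a larger $M$, gives (b).

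Now suppose that $\Lambda\ge1+6\eta\delta$. With $C_0=\sup\lambda$, the function

$$
w=|\mathbf u|-1+C_0\delta
$$

is positive. In particular the streamfunction, which is bounded, has $|\nabla\psi|\ge\frac12$. Each of its gradient lines therefore runs from one wall to the other, has uniformly bounded length, and meets the walls at right angles.

Let $\xi(\mathbf r)$ be the abscissa at which the gradient line through $\mathbf r$ meets $y=0$. By smooth dependence on initial data, $\xi-x$ and the derivatives of $\xi$ through fourth order are bounded, and $|\nabla\xi|$ is bounded below. The net flux is downwind, so $\nabla\xi$ points along $\mathbf n_0=-\mathbf u/|\mathbf u|$.

We bend these lines by setting

$$
G=\xi+\frac{|\nabla\xi|}{\ell}\,\chi(w)+\delta^{3/4}\sin y,\qquad\mathbf n=\frac{\nabla G}{|\nabla G|},
$$

with $\chi$ as in Eq. (5). We first choose $w_0$ small, depending on $M$ and $\eta$, and then take $\delta$ small. Write $b=\max\{\min(w,w_0),\delta^{3/4}\}$. Our aim is to bound

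$$
E=1+\mathbf u\cdot\mathbf n-\delta\,\nabla\cdot\mathbf n .
$$

Points with $w\le w_0$ are a fixed distance from any wall that is not a mirror. Since $w\ge0$ and its Hessian is bounded, $\nabla w=O(\sqrt w)$ at these points. Furthermore,

$$
\nabla G/|\nabla\xi|=\mathbf n_0+\chi'(w)\nabla w/\ell+O(b).
$$

The constants in these two estimates are independent of $w_0$. Where $w\ge w_0$, it follows that $1+\mathbf u\cdot\mathbf n\le C_0\delta-w_0+O(w_0^2)\le-w_0/2$.

Where $w\le w_0$, put $P=\boldsymbol\tau\cdot\nabla w/\ell=O(\sqrt w)$. The angle between $\mathbf n$ and $\mathbf n_0$ is at most $|P|+O(b)$, and $|\mathbf u|\le1+w$. Thus

$$
1+\mathbf u\cdot\mathbf n\le C_0\delta-w+\tfrac12P^2+O(b^{3/2}). \tag{6}
$$

We control $P^2$ by using the hypothesis at the nearby point $\mathbf r'=\mathbf r-P\boldsymbol\tau/\ell$. Choose a constant $0<\beta\le\frac14$ with $\lambda^2/\ell^2\le1-4\beta$ everywhere. For small $w_0$,

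$$
0\le\delta\,[C_0-\lambda(\mathbf r')+6\eta]\le w(\mathbf r')
=w-P^2+\frac{BP^2}{2\ell^2}+O(|P|^3)\le w-(\tfrac12+\beta)P^2 . \tag{7}
$$

In particular $\frac12P^2\le(1-\beta)w$. Since $\nabla\cdot\mathbf n$ is bounded, Eq. (6) and the estimate for $w\ge w_0$ give

$$
E\le-\beta b/2\qquad\text{where }w\ge\delta^{3/4}. \tag{8}
$$

Where $w<\delta^{3/4}$, we have $b^{3/2}=o(\delta)$ and $\lambda(\mathbf r')=\lambda(\mathbf r)+o(1)$. Equations (6) and (7) then give $1+\mathbf u\cdot\mathbf n\le\delta\lambda-6\eta\delta+o(\delta)$. Here $\chi(w)=w$, and differentiating $G$ twice gives

$$
\nabla\cdot\mathbf n=\nabla\cdot\mathbf n_0+B/\ell+o(1).
$$

By incompressibility, $\nabla\cdot\mathbf n_0=\mathbf u\cdot\nabla w/|\mathbf u|^2=o(1)$. Also $B\ge-o(1)$, as one sees by taking $h=w^{1/3}$ in

$$
0\le w(\mathbf r+h\boldsymbol\tau)+w(\mathbf r-h\boldsymbol\tau)=2w+Bh^2+O(h^3).
$$

Since $\lambda^2/\ell\ge\lambda-2\eta$, we conclude that

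$$
E\le-4\eta\delta+o(\delta)\qquad\text{where }w<\delta^{3/4}. \tag{9}
$$

Extend $\mathbf u$ and $G$ slightly beyond the walls. At mirrors we reflect $\mathbf u$ and the first two terms of $G$, and Eqs. (8) and (9) remain valid. At other walls any smooth extension will do, because $E$ is negative there by a fixed margin.

Let $S$ be the signed distance to the level set $G=G_0-c_1t$, where $c_1=\eta\delta\inf|\nabla G|$ and $G_0$ is large enough that the level set starts in $x>2$. Take $a=\delta^2$. At a point $\mathbf z+S\,\mathbf n(\mathbf z)$ of the layer, with $\mathbf z$ on the level set,

$$
R\le\eta\delta+E+S\,\mathbf n\cdot(\mathbf n\cdot\nabla)\mathbf u+O(\delta^2\ln^2\delta),
$$

where $E$, $\mathbf n$ and $\nabla\mathbf u$ are evaluated at $\mathbf z$. We have $\mathbf n_0\cdot(\mathbf n_0\cdot\nabla)\mathbf u=-\mathbf n_0\cdot\nabla w$ and $\mathbf n-\mathbf n_0=O(\sqrt b)$, so the strain term is $O(\delta|\ln\delta|\sqrt b)$. This is $o(b)$ in case (8) and $o(\delta)$ in case (9). Hence $R\le-\eta\delta\le-Ka$.

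It remains to check the walls. The first two terms of $G$ have zero normal derivative there, by symmetry at mirrors and because $\chi(w)=0$ near other walls. The last term has outward derivative $-\delta^{3/4}$. This dominates the $O(\delta|\ln\delta|)$ difference between $\nabla S$ and $\mathbf n$ in the layer, so the outward derivative of $S$ is negative. Lemma 1 now gives $X(t)\le C-c_1t$, which proves (c). ∎

Theorem 2 accounts for one observation on disordered flows [1]: because $s_*\le\epsilon$, disorder cannot lower the onset of freezing below $\epsilon=1-O(\sqrt\delta)$. It also gives an explicit upper edge. Let $\mathbf u=\mu\mathbf V-\epsilon\hat{\mathbf x}$ be periodic, and put

$$
\epsilon_0=\max_{\mu|V_2|\le1}\left[\mu V_1+\sqrt{1-\mu^2V_2^2}\right].
$$

Suppose the maximum is attained at one point per period, and that $\mu|V_2|<1$ there. At $\epsilon=\epsilon_0$ this point is the only minimizer of $|\mathbf u|$ in a period, with $|\mathbf u|=1$ and $\partial|\mathbf u|/\partial\epsilon=(1-\mu^2V_2^2)^{1/2}$. Expanding $\Lambda$ to first order gives

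$$
\epsilon_+=\epsilon_0-\frac{\delta\lambda}{\sqrt{1-\mu^2V_2^2}}+o(\delta),
$$

with $\lambda$ and $V_2$ evaluated at that point.

These results show that front thickness makes the upper edge nonlinear in $\mu$, but they do not explain the size of the gap measured in Ref. [1]. With $v_0=0.07$ mm/s and $d\approx1.9$ cm [2], and a typical $D\approx2\times10^{-5}$ cm$^2$/s, one has $\delta\approx0.005$. The leading term of Eq. (4) then gives a gap of about $0.02$ at $\mu=12$, whereas a front was blown back at $\Delta=4.4$. This points to effects absent from Eqs. (2) and (3), such as a different velocity profile, secondary flows or the recovery chemistry. Equation (1) offers a test of the first possibility, since it can be evaluated on a measured velocity field.

Finally, freezing does not require the flow to be steady or planar. Consider a layer of finite depth with no-flux top and bottom, and add to the chain any smooth bounded flow $\mathbf v(x,y,z,t)$. Take $a=\kappa$, and use two barriers that are independent of depth: the line $x=3\pi/2$, and a stationary disc as in Lemma 2, centered where $|\mathbf u|=(\epsilon-\mu)_+$. Both have $|\nabla S|=1$, so $\mathbf v$ changes $R$ by at most the size of its horizontal part $\mathbf v_h$. The front therefore stays frozen for all time if

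$$
\sup|\mathbf v_h|\le\min(\epsilon-1,\ \mu+1-\epsilon,\ 1)-C\sqrt{\mu\delta},
$$

whatever the time dependence and the vertical velocity. An oscillating wind or a secondary circulation must exceed this margin before it can release the front.

---

[1] M. E. Schwartz and T. H. Solomon, "Frozen fronts in cellular flows," arXiv:0707.4185.

[2] J. R. Mahoney, J. Li, C. Boyer, T. Solomon, and K. A. Mitchell, Phys. Rev. E **92**, 063005 (2015).

[3] P. W. Megson, M. L. Najarian, K. E. Lilienthal, and T. H. Solomon, Phys. Fluids **27**, 023601 (2015).

[4] S. Atis *et al.*, "Self-sustained reaction fronts in porous media," arXiv:1210.3518.

[5] A. Tzella and J. Vanneste, "Chemical front propagation in periodic flows: FKPP vs G," arXiv:1804.06287.

[6] G. Barles, H. M. Soner, and P. E. Souganidis, SIAM J. Control Optim. **31**, 439 (1993).

[7] J. Lyu, J. Xin, and Y. Yu, "Curvature effect in shear flow: slowdown of turbulent flame speeds with Markstein number," arXiv:1703.07050.

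[8] W. Ding, M. Zhang, and Z. Zhang, "Bistable traveling fronts in strong shear flows: speed and profile asymptotics," arXiv:2609.25855.

[9] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[10] P. Cardaliaguet, J. Nolen, and P. E. Souganidis, Arch. Ration. Mech. Anal. **199**, 527 (2011).

[11] A. Fannjiang, A. Kiselev, and L. Ryzhik, Geom. Funct. Anal. **16**, 40 (2006).
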